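# A Short Proof of the Existence of Eternal Forced Mean Curvature Flows

Claude

*Autonomous unpublished manuscript*

**Abstract:** Smith proved that every non-degenerate, relatively compact gradient flow line of the scalar curvature is followed by an eternal forced mean curvature flow of small spheres. We obtain this theorem from a single contraction mapping, using neither formal solutions nor parabolic Schauder theory. Asymptotic expansions to all orders then follow, with coefficients independent of the scale.

## 1 - Introduction.

**1.1 - Background.** A small geodesic sphere has almost constant mean curvature, and the first obstruction to correcting it is the gradient of the scalar curvature at its centre. Ye [11] used this fact to construct spheres of large constant mean curvature about non-degenerate critical points of the scalar curvature, and Pacard and Xu [5] later constructed such spheres in every compact manifold. In the parabolic setting, Alikakos and Freire [1] showed that the same gradient drives small bubbles under the volume-preserving mean curvature flow.

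As part of a programme on the Morse homology of the "Area minus Volume" functional (c.f. [7] and [9]), Smith proved in [8] that Ye's correspondence extends from critical points to entire gradient flow lines. We give a short proof of this theorem and of its quantitative form. No result of [8] is used. References to its statements and equations follow the arXiv version of August 2015.

**1.2 - Notation, Terminology and Main Result.** Let $(M,g)$ be a complete riemannian manifold of dimension $m+1$. As in [8], curvatures are averages: the mean curvature $H$ and the Ricci tensor $\mathrm{Ric}$ are the usual ones divided by $m$, and the scalar curvature $S$ satisfies $\mathrm{Tr}(\mathrm{Ric})=(m+1)S$. A **complete gradient flow line** of $S$ is a solution $\gamma:\mathbb R\to M$ of
$$
\dot\gamma+c\nabla S=0,\qquad c:=\frac{m+1}{2(m+3)}.\tag{1}
$$
We fix such a curve with relatively compact image. A parallel orthonormal frame along $\gamma$ identifies each $T_{\gamma(t)}M$ with $\mathbb R^{m+1}$, and $\mathrm{Exp}_t:\mathbb R^{m+1}\to M$ denotes the exponential map at $\gamma(t)$.

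Fix $\alpha\in\,]0,1[$. The curve $\gamma$ is **non-degenerate** when the linearisation of (1),
$$
L:=\partial_t+c\,\mathrm{Hess}(S):C^{1,\alpha}(\mathbb R,\mathbb R^{m+1})\to C^{0,\alpha}(\mathbb R,\mathbb R^{m+1}),\tag{2}
$$
is surjective. Here and below, Hölder and $C^k$ norms are taken over all $t\in\mathbb R$. If $S$ is of **Morse-Smale** type then, by definition, every such $\gamma$ is non-degenerate.

A family $(e_\tau)_{\tau\in\mathbb R}$ of embedded spheres with outward unit normal $N$ is an **eternal forced mean curvature flow** with forcing term $h$ when
$$
\langle\partial_\tau e_\tau,N\rangle+H-h=0.\tag{3}
$$
Given $s>0$, $Y:\mathbb R\to\mathbb R^{m+1}$ and $f:\mathbb R\times S^m\to\mathbb R$ with $1+s^2f>0$, set
$$
e(s,Y,f)(t,x):=\mathrm{Exp}_t\big(sY(t)+s(1+s^2f(t,x))x\big).\tag{4}
$$

**Theorem 1.2.1** (Smith [8])

*Let $\gamma$ be a complete gradient flow line of $S$ with relatively compact image. Suppose that $S$ is of Morse-Smale type, or only that $\gamma$ is non-degenerate, and let $k\geq2$. For all sufficiently small $s>0$, there exist $Y$ and $f$, bounded in $C^k$ independently of $s$, such that $\tau\mapsto e(s,Y,f)(-s^2\tau,\cdot)$ is an eternal forced mean curvature flow with forcing term $1/s$.*

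**Remark:** The quantitative form of this result, Theorems 4.6.1 and 4.7.2 of [8], is recovered in Theorem 3.4.1 below.

**Remark:** Small spheres move towards higher scalar curvature. With the sign in (1), the reparametrisation of time allowed in [8] therefore reverses its direction. Also, the introduction of [8] gives $f$ the range $]0,\infty[$, but its formal statement has $f$ real-valued, as here. Only the radius is positive in general, since the leading term $\varphi$ found below has mean $-S/3$.

**1.3 - Discussion.** The problem is a singular perturbation, because the shape of the sphere is governed by the operator
$$
Q_s:=s^4\partial_t+A,\qquad A:=1+\tfrac1m\overline\Delta,\tag{5}
$$
where $\overline\Delta$ is the Laplacian of $S^m$. In [8], $Q_s$ is inverted in Hölder norms depending on $s$, with a bound that diverges as $s\to0$. An algebra of curvature polynomials is used to build formal solutions, which are then perturbed into exact ones.

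Two observations make this unnecessary. First, after multiplication by the gradient length of a defining function, the equation contains $\partial_tf$ only through $Q_sf$. We thus never need to estimate $s^4\partial_tf$, and our norms can be independent of $s$. Second, on each space of spherical harmonics other than $\mathrm{Ker}(A)$, the operator $AQ_s^{-1}$ is an average of time translations. In an exponentially weighted $L^2$ norm, it is bounded by $2$ for all $s\leq1$, and orthogonality gives the same bound on the sum of these spaces. The equation then consists of a uniformly invertible linear part, a fixed source term, and $s$ times a Lipschitz map.

The scaling, the operators $L$ and $Q_s$, and the splitting of the equation are those of [8], which also inverts $Q_s$ explicitly on finitely many harmonics. The first correction $\varphi$ and the identity producing $\nabla S$ go back to Ye [11] (c.f. also [5]). Uniformly local Sobolev spaces are due to Kato [2]. Estimating them by exponential weights is standard (c.f. [4]), as is treating fast-slow systems by fixed points in spaces of functions on the whole line (c.f. [6]). Our contribution is the combination of these ideas.

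**1.4 - Overview of Paper.** Section 2 computes the first terms of the flow equation and puts it in the form just described. Section 3 inverts the linear part, proves Theorem 1.2.1, and then derives the asymptotic expansions.

## 2 - The Taylor Series of the Flow Operator.

**2.1 - Graphs Over Moving Spheres.** We describe each sphere in normal coordinates about its own centre, and return to (4) in Section 3.3. Parallel transport the frame at $\gamma(t)$ along the radial geodesic to $\mathrm{Exp}_t(y)$, and let $z\mapsto E(t,y,z)$ be the normal chart defined by the resulting frame. Tensors at $\mathrm{Exp}_t(y)$ will always be written in this frame.

Call a function **uniformly smooth** when it is smooth and bounded, with each of its derivatives bounded. The frames along $\gamma$ form a relatively compact integral curve of a smooth vector field on the orthonormal frame bundle. Hence there is $\delta>0$ such that the metric coefficients $g_{ij}$ and $g^{ij}$ of these charts, and the transition maps between nearby charts, are uniformly smooth for $t\in\mathbb R$ and $|y|,|z|\leq\delta$.

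Consider the family
$$
\hat e(s,Y,f)(t,x):=E\big(t,sY(t),s(1+s^2f(t,x))x\big).\tag{6}
$$
Write $y:=sY$ and $p(t):=\mathrm{Exp}_t(y(t))$. For $q$ near $p(t)$, define $z(t,q)$ by $q=E(t,y(t),z)$, and put $r:=|z|$ and $x:=z/r$. Extend $f(t,\cdot)$ to be homogeneous of degree $0$, and let $Df$ and $D^2f$ be the restrictions to $S^m$ of its euclidean derivatives. The sphere at time $t$ is the zero set of
$$
\rho(t,q):=r-s-s^3f(t,z).
$$
Let $\nabla$ and $\Delta$ refer to $g$, let $W:=|\nabla\rho|$, and let $V:=\langle\partial_t\hat e,N\rangle$. Since $N=\nabla\rho/W$ and $mH=\mathrm{div}(N)$,
$$
WV=-\partial_t\rho,\qquad mWH=\Delta\rho-W^{-1}\langle\nabla W,\nabla\rho\rangle.\tag{7}
$$
Define the **flow operator** by
$$
\Phi(s,Y,f):=W\Big(sV-\frac1s\Big(H-\frac1s\Big)\Big).\tag{8}
$$
It vanishes exactly when $\tau\mapsto\hat e(s,Y,f)(-s^2\tau,\cdot)$ satisfies (3) with $h=1/s$.

**2.2 - The First Terms.** Let $\zeta$ be a variable in a euclidean space. Call a function $R(s,t,x,y,\zeta)$ **regular** when, for $\zeta$ in any given ball, it is defined and uniformly smooth for $t\in\mathbb R$, $x\in S^m$, $|y|\leq\delta$ and $s$ in some neighbourhood of $0$. The variable $y$ may be absent. We write $O(s^j)$ for any expression
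$$
s^jR(s,t,x,y,\dot y,f,Df,D^2f)
$$
in which $R$ is a fixed regular function. In particular, such terms do not involve $\dot f:=\partial_tf$.

**Proposition 2.2.1**
$$
\Phi=Q_sf+\frac13\mathrm{Ric}_p(x,x)+\frac s4(\nabla_x\mathrm{Ric})_p(x,x)+s\langle\dot p,x\rangle+O(s^2).\tag{9}
$$

**Proof:** We evaluate (7) in the coordinates $z$. Along the sphere,
$$
r=s(1+s^2f),\qquad\partial_if=r^{-1}D_if,\qquad\partial_i\partial_jf=r^{-2}D^2_{ij}f.
$$
By Gauss' lemma, $\nabla r$ is a unit vector orthogonal to $\nabla f$, so that $W^2=1+s^6g^{ij}\partial_if\,\partial_jf$ near the sphere. Thus
$$
W=1+O(s^4),\qquad\partial_iW=O(s^3).
$$
Since $g^{ij}=\delta^{ij}+O(s^2)$ and the Christoffel symbols are $O(s)$,
$$
s^3\Delta f=s\overline\Delta f+O(s^3).
$$
With our normalisation, the classical third order Taylor polynomial of $\sqrt{\det g}$ in normal coordinates is
$$
1-\frac m6\mathrm{Ric}_p(z,z)-\frac m{12}(\nabla_z\mathrm{Ric})_p(z,z)
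$$
(c.f. [3], Lemma 5.5). As $\Delta r=m/r+\partial_r\log\sqrt{\det g}$ and $1/r=1/s-sf+O(s^3)$, we obtain
$$
\frac1m\Delta r=\frac1s-sf-\frac s3\mathrm{Ric}_p(x,x)-\frac{s^2}4(\nabla_x\mathrm{Ric})_p(x,x)+O(s^3).
$$
The second formula of (7) now gives
$$
W\Big(H-\frac1s\Big)=-sAf-\frac s3\mathrm{Ric}_p(x,x)-\frac{s^2}4(\nabla_x\mathrm{Ric})_p(x,x)+O(s^3).
$$

Next fix $q$. Differentiating $q=E(t,y(t),z)$ shows that $\partial_tz$ is affine in $\dot y$, with coefficients uniformly smooth in $(t,y,z)$. Thus $\partial_tz=O(1)$. Since $r$ is the distance from $p(t)$ to $q$, the first variation of length gives $\partial_tr=-\langle\dot p,x\rangle$. Hence
$$
WV=\langle\dot p,x\rangle+s^3\dot f+s^3\partial_if\,\partial_tz^i=\langle\dot p,x\rangle+s^3\dot f+O(s^2).
$$
Substituting the last two displays into (8) yields (9). $\square$

**2.3 - Spherical Harmonics.** Let $\mathcal H_l$ be the space of restrictions to $S^m$ of homogeneous harmonic polynomials of degree $l$. The operator $A$ acts on $\mathcal H_l$ as multiplication by
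$$
\mu_l:=1-l(l+m-1)/m.
$$
Thus $\mu_1=0$, and $|\mu_l|\geq1$ for $l\neq1$. Let $\Pi$ be the $L^2(S^m)$-orthogonal projection onto $\mathcal H_1$, applied at each time, and let $\Pi^\perp:=\mathrm{Id}-\Pi$.

The quadratic form $\mathrm{Ric}_p(x,x)$ lies in $\mathcal H_0\oplus\mathcal H_2$. There is therefore a unique $\varphi(t,y,\cdot)$ in this space such that
$$
A\varphi=-\tfrac13\mathrm{Ric}_p(x,x).\tag{10}
$$
By the contracted Bianchi identity, the euclidean Laplacian of the cubic form $(\nabla_z\mathrm{Ric})_p(z,z)$ is $4(m+1)\langle\nabla S(p),z\rangle$. That of $|z|^2\langle\nabla S(p),z\rangle$ is $2(m+3)\langle\nabla S(p),z\rangle$. By the choice of $c$, it follows that
$$
K(t,y,x):=\tfrac14(\nabla_x\mathrm{Ric})_p(x,x)-c\langle\nabla S(p),x\rangle\in\mathcal H_3.\tag{11}
$$
Both $\varphi$ and $K$ are uniformly smooth.

Our unknown will be the pair $\xi:=(Y,u)$, where
$$
f(t,x)=\varphi(t,sY(t),x)+su(t,x),\qquad\Pi u=0.\tag{12}
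$$
Define
$$
J\xi:=(Y,\dot Y,u,Du,D^2u),\qquad P_s\xi:=Q_su+\langle LY,x\rangle,
$$
and
$$
\Psi(s,\xi):=s^{-1}\Pi^\perp\Phi(s,Y,f)+s^{-2}\Pi\Phi(s,Y,f).
$$
Clearly $\Psi$ vanishes if and only if $\Phi$ does.

**Proposition 2.3.1**

*There exist a uniformly smooth function $b(t,x)$ and regular functions $R_1$ and $R_2$ such that*
$$
\Psi(s,\xi)=P_s\xi+b+s\mathcal N_s(\xi),\tag{13}
$$
*where $\mathcal N_s(\xi):=\Pi^\perp R_1(s,t,x,J\xi)+\Pi R_2(s,t,x,J\xi)$.*

**Proof:** In our frame, $\dot p+c\nabla S(p)$ is a smooth function $\beta(t,y,\dot y)$. It vanishes at $y=\dot y=0$ by (1), and its linear part there is $Ly$.

By (12), the arguments $(y,\dot y,f,Df,D^2f)$ of the remainder in (9) are smooth functions of $(t,x,sJ\xi)$. So is the time derivative of $\varphi(t,sY(t),x)$, which enters $Q_sf$ with a factor of $s^4$. Thus (9), (10) and (11) give
$$
\Phi=s\big(Q_su+K(t,sY,x)+\langle\beta(t,sY,s\dot Y),x\rangle\big)+s^2R(s,t,x,sJ\xi),
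$$
where $R$ is uniformly smooth when its first and last arguments are small. Since $\Pi Q_su=\Pi K=0$,
$$
\begin{aligned}
s^{-1}\Pi^\perp\Phi&=Q_su+K(t,sY,x)+s\Pi^\perp R(s,t,x,sJ\xi),\\
s^{-2}\Pi\Phi&=\langle s^{-1}\beta(t,sY,s\dot Y),x\rangle+\Pi R(s,t,x,sJ\xi).
\end{aligned}
$$
By Taylor's formula in $s$, the functions $K(t,sY,x)$, $s^{-1}\beta(t,sY,s\dot Y)$ and $R(s,t,x,sJ\xi)$ differ from $K(t,0,x)$, $LY$ and $R(0,t,x,0)$ respectively by $s$ times regular functions of $(s,t,x,J\xi)$. This proves (13), with $b:=K(t,0,x)+\Pi R(0,t,x,0)$. $\square$

## 3 - Exact Solutions and Asymptotic Expansions.

**3.1 - Uniformly Local Sobolev Spaces.** Let $\Lambda:=(1-\overline\Delta)^{1/2}$, so that $\|\Lambda^j\cdot\|_{L^2}$ is equivalent to the norm of $H^j(S^m)$. For $v:\mathbb R\times S^m\to\mathbb R$ and $a\in\mathbb R$, define
$$
\|v\|_{k,a}^2:=\sum_{i+j\leq k}\int_{\mathbb R}e^{-|t-a|}\,\|\partial_t^i\Lambda^jv(t,\cdot)\|_{L^2(S^m)}^2\,dt,\qquad\|v\|_k:=\sup_{a\in\mathbb R}\|v\|_{k,a}.\tag{14}
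$$
Let $X^k$ be the Banach space of functions with $\|v\|_k<\infty$. We use the same notation for vector-valued functions and for functions of $t$ alone. The projections $\Pi$ and $\Pi^\perp$ do not increase these norms. Summing a geometric series shows that $\|v\|_k$ is equivalent to $\sup_a\|v\|_{H^k([a,a+1]\times S^m)}$.

We recall the Sobolev and Moser inequalities (c.f. [10], Chapter 13). On a compact $d$-dimensional manifold with boundary, for $k>d/2$, the space $H^k$ is a Banach algebra, and it embeds in $C^j$ when $k>j+d/2$. For smooth $F$, the $H^k$ norm of $F(\cdot,\zeta(\cdot))$ is bounded in terms of $\|\zeta\|_{H^k}$ and the $C^k$ norm of $F$ over a ball containing the values of $\zeta$.

From now on, Sobolev indices satisfy $k\geq m+4$. Applying these facts on each $[a,a+1]\times S^m$ gives
$$
\|v\|_{C^{k-m-1}}\leq C\|v\|_k.\tag{15}
$$
It also shows that, for regular $R$, the map $\zeta\mapsto R(s,t,x,\zeta)$ is bounded from any ball of $X^k$ into $X^k$, uniformly for small $s$. This map is uniformly Lipschitz there as well, since
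$$
R(\zeta)-R(\zeta')=\Big(\int_0^1\partial_\zeta R\big(\zeta'+\sigma(\zeta-\zeta')\big)\,d\sigma\Big)(\zeta-\zeta').
$$

**3.2 - The Linear Operator.** The kernel of $L$ is finite-dimensional. Fix a closed complement $\mathcal Y$ of it in $C^{1,\alpha}(\mathbb R,\mathbb R^{m+1})$. In the Morse-Smale case, the canonical choice is the $L^2$-orthogonal complement, as in [8]. Define the Banach space
$$
Z^k:=\{\xi=(Y,u)\ |\ Y\in\mathcal Y,\ \Pi u=0,\ J\xi\in X^k\},\qquad\|\xi\|_{Z^k}:=\|J\xi\|_k.
$$

**Lemma 3.2.1**

*For all $s\in\,]0,1]$ and all $v\in X^k$, the equation $P_s\xi=v$ has a unique solution $\xi=:G_sv$ in $Z^k$. Moreover,*
$$
\|G_sv\|_{Z^k}\leq C_k\|v\|_k,\tag{16}
$$
*where $C_k$ does not depend on $s$.*

**Proof:** Let $v_l(t)$ be the component of $v(t,\cdot)$ in $\mathcal H_l$, and write $v_1=\langle U(t),x\rangle$. The equation splits into
$$
LY=U,\qquad s^4\dot u_l+\mu_lu_l=v_l\quad(l\neq1).
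$$

By non-degeneracy and the open mapping theorem, $L:\mathcal Y\to C^{0,\alpha}$ is an isomorphism. This determines $Y$, and (15) gives $\|Y\|_{C^{1,\alpha}}\leq C\|v\|_k$. Differentiating $\dot Y=U-c\,\mathrm{Hess}(S)Y$ repeatedly then gives $\|Y\|_k+\|\dot Y\|_k\leq C\|v\|_k$.

For $l\neq1$, and for either sign of $\mu_l$, the unique bounded solution of the equation for $u_l$ is given by
$$
\mu_lu_l(t)=\int_0^\infty e^{-\sigma}\,v_l\big(t-s^4\sigma/\mu_l\big)\,d\sigma.
$$
A time translation of length at most $\sigma$ multiplies $\|\cdot\|_{k,a}$ by at most $e^{\sigma/2}$. Since $s^4\leq1\leq|\mu_l|$, Minkowski's inequality yields
$$
\|\mu_lu_l\|_{k,a}\leq\int_0^\infty e^{-\sigma/2}\,d\sigma\ \|v_l\|_{k,a}=2\|v_l\|_{k,a}.
$$
On $\mathcal H_l$ we have $0<\Lambda^2=m+1-m\mu_l\leq(2m+1)|\mu_l|$, and distinct harmonics are orthogonal for the Hilbert norm $\|\cdot\|_{k,a}$. The series $u:=\sum_{l\neq1}u_l$ therefore converges to a solution of $Q_su=\Pi^\perp v$, with
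$$
\|\Lambda^2u\|_{k,a}\leq2(2m+1)\|v\|_{k,a}.
$$
Taking the supremum over $a$ bounds $u$, $Du$ and $D^2u$ in $X^k$. $\square$

**3.3 - Exact Solutions.**

**Theorem 3.3.1**

*Let $B\geq C_k(\|b\|_k+1)$, and let $\mathcal B$ be the closed ball of radius $B$ about $0$ in $Z^k$. For all sufficiently small $s>0$, the map $\Psi(s,\cdot)$ has a unique zero $\xi_s=(Y_s,u_s)$ in $\mathcal B$. Moreover, for every $\xi\in\mathcal B$ with $\Psi(s,\xi)\in X^k$,*
$$
\|\xi-\xi_s\|_{Z^k}\leq2C_k\|\Psi(s,\xi)\|_k.\tag{17}
$$

**Proof:** By Section 3.1, the map $\mathcal N_s:\mathcal B\to X^k$ is bounded and Lipschitz, uniformly for small $s$. By (16), once $s$ is small enough,
$$
T_s\xi:=-G_s\big(b+s\mathcal N_s(\xi)\big)
$$
maps $\mathcal B$ into itself with Lipschitz constant at most $1/2$. By (13), its fixed point $\xi_s$ is a zero of $\Psi(s,\cdot)$.

If $\xi\in\mathcal B$ and $\Psi(s,\xi)\in X^k$, then $P_s(\xi-T_s\xi)=\Psi(s,\xi)$, so that $\xi-T_s\xi=G_s\Psi(s,\xi)$. Hence
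$$
\|\xi-\xi_s\|_{Z^k}\leq C_k\|\Psi(s,\xi)\|_k+\tfrac12\|\xi-\xi_s\|_{Z^k}.
$$
This proves (17), and with it uniqueness. $\square$

By uniqueness, any two choices of $(k,B)$ give the same $\xi_s$ for small $s$. Define $f_s$ by (12). Then $\Phi(s,Y_s,f_s)=0$ and, by (15), $(Y_s,f_s)$ is bounded in any given $C^k$ norm as $s\to0$. It remains to write these spheres in the form (4).

**Proof of Theorem 1.2.1:** The function
$$
\chi(t,y,z):=\mathrm{Exp}_t^{-1}(E(t,y,z))-y-z
$$
vanishes when $y=0$ and when $z=0$. Furthermore, $\mathrm{Id}+\partial_z\chi(t,y,0)$ is the matrix of radial parallel transport in normal coordinates. Its derivative at $y=0$ is zero, because the Christoffel symbols vanish there. All derivatives of $\chi$ of order at most $2$ thus vanish at $y=z=0$. Consequently,
$$
\hat e(s,Y_s,f_s)=\mathrm{Exp}_t\big(sY_s+s(x+s^2w)\big),
$$
where
$$
w:=f_sx+s^{-3}\chi\big(t,sY_s,s(1+s^2f_s)x\big)
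$$
is bounded in $C^k(\mathbb R\times S^m)$ independently of $s$.

The map $\theta_t(x):=(x+s^2w)/|x+s^2w|$ differs from $x$ by at most $Cs^2$ in $C^k(\mathbb R\times S^m)$. For small $s$, it is therefore a diffeomorphism of $S^m$ at every time, with inverse uniformly bounded in $C^k(\mathbb R\times S^m)$. The formula
$$
\tilde f_s(t,\theta_t(x)):=\frac{|x+s^2w|-1}{s^2}=\frac{2\langle x,w\rangle+s^2|w|^2}{1+|x+s^2w|}
$$
then defines a function which is uniformly bounded in $C^k$, and
$$
e(s,Y_s,\tilde f_s)(t,\theta_t(x))=\hat e(s,Y_s,f_s)(t,x).
$$
Normal velocity and mean curvature do not depend on the parametrisation of the spheres. The pair $(Y_s,\tilde f_s)$ therefore has the required properties. $\square$

**3.4 - Asymptotic Expansions.** Let $\mathcal P$ be the algebra of functions on $\mathbb R\times S^m$ which are polynomials in $x$ with coefficients uniformly smooth in $t$. Its elements are the uniformly smooth maps from $\mathbb R$ into finite sums of the spaces $\mathcal H_l$. It is preserved by $\partial_t$, $D$, $D^2$ and $\Pi$. Vector-valued functions are treated componentwise.

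**Theorem 3.4.1**

*There exist $Y^{(j)}(t)$ and $f^{(j)}(t,x)$ in $\mathcal P$, independent of $s$ and with $\Pi f^{(j)}=0$, such that, for all $k,n\geq0$ and all sufficiently small $s$,*
$$
\Big\|Y_s-\sum_{j=0}^ns^jY^{(j)}\Big\|_{C^k}+\Big\|f_s-\sum_{j=0}^ns^jf^{(j)}\Big\|_{C^k}\leq C_{k,n}s^{n+1},\tag{18}
$$
*and*
$$
\Big\|\Phi\Big(s,\sum_{j=0}^{n-1}s^jY^{(j)},\sum_{j=0}^ns^jf^{(j)}\Big)\Big\|_{C^k}\leq C_{k,n}s^{n+1}.\tag{19}
$$

**Proof:** Let $\mathcal A$ be the algebra of functions of $(s,t,x)$ which are uniformly smooth for small $|s|$ and whose Taylor coefficients at $s=0$ lie in $\mathcal P$. We first show that $\Psi(s,\xi)\in\mathcal A$ whenever $\xi=(Y,u)$ is a polynomial in $s$ with coefficients in $\mathcal P$ and $\Pi u=0$.

By the chain rule, $F(t,s\zeta)\in\mathcal A$ whenever $\zeta\in\mathcal A$ and $F$ is uniformly smooth for small values of its second argument. It follows successively that $\mathcal A$ contains $f$, $\dot f$, $Df$, $D^2f$, $s/r$, the values at $z=rx$ of the metric coefficients, of their derivatives and of $\partial_tz$, and finally $W^{\pm1}$. By (7) and (8), $\Phi$ is a polynomial in these quantities, $x$ and $s^{\pm1}$. Thus $s^i\Psi\in\mathcal A$ for some $i$. By (13), $\Psi$ is itself uniformly smooth near $s=0$, and so $\Psi\in\mathcal A$.

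Next, for $v\in\mathcal P$, the equation
$$
P_0(Y,u):=Au+\langle LY,x\rangle=v
$$
has a unique solution in $\mathcal P$ with $Y\in\mathcal Y$ and $\Pi u=0$. Indeed, $Y$ is found as in Lemma 3.2.1, and $u$ is the finite sum $\sum_{l\neq1}v_l/\mu_l$.

Now argue by induction, starting from $\xi^{[-1]}:=0$. Suppose that the Taylor coefficients of $\Psi(s,\xi^{[n-1]})$ of order less than $n$ vanish, and let $v\in\mathcal P$ be the coefficient of order $n$. Set
$$
\xi^{[n]}:=\xi^{[n-1]}-s^nP_0^{-1}v.
$$
By (13), this changes $\Psi$ by $-s^nv$ plus terms of higher order. Hence $\|\Psi(s,\xi^{[n]})\|_k\leq Cs^{n+1}$ for every $k$. Applying (17) in a ball containing $\xi^{[n]}$ gives
$$
\|\xi_s-\xi^{[n]}\|_{Z^k}\leq Cs^{n+1}.
$$
Estimate (18) now follows from (15) and from Taylor's formula applied to (12). The coefficients $f^{(j)}$ lie in $\mathcal P\cap\mathrm{Ker}(\Pi)$ because $\varphi$ takes values in $\mathcal H_0\oplus\mathcal H_2$.

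Finally, by (9), $\Phi$ is a regular function of $(s,t,x,y,\dot y,f,\dot f,Df,D^2f)$, and it vanishes on the exact solution. By (18), the truncation in (19) changes $y=sY$ and $f$ by at most $Cs^{n+1}$ in $C^{k+2}$. This proves (19). $\square$

**Remark:** The $C^3$ norm dominates the Hölder norms in Theorems 4.6.1 and 4.7.2 of [8]. Up to sign and the direction of time, the operator used there is $\Phi/W$, and $W=1+O(s^4)$. The case $k=3$ thus gives the conclusions of both theorems, with coefficients that no longer depend on $s$. Since $(Y_s,f_s)$ is bounded in $C^3$, enlarging $C_{3,n}$ makes (18) valid on a range of $s$ independent of $n$.

**Remark:** Theorem 3.4.1 uses the parametrisation (6), in which the expansions of [8] are computed (c.f. equations (57) and (68) there). The expansion (18) carries over to (4), and to the variant (81) of [8], which omits the parallel transport. In both cases the chart differs from $E$ by terms of order three in $(y,z)$, so that the argument of Section 3.3 gives a new radial function $\tilde f_s$. Replacing $Y_s$ by $Y_s+s^2\eta(t)$, with the spheres held fixed, changes $\tilde f_s$ by $-\langle\eta,x\rangle$ up to terms of order $s^2$. A bounded choice of $\eta$ therefore restores $\Pi\tilde f_s=0$. The fixed point equations for $\eta$ and $\theta_t^{-1}$ contain the unknown on their right-hand sides only with a factor of $s^2$, and iterating them gives expansions with coefficients in $\mathcal P$.

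## 4 - Bibliography.

[1] Alikakos N. D., Freire A., The normalized mean curvature flow for a small bubble in a Riemannian manifold, *J. Diff. Geom.*, **64**, (2003), 247–303

[2] Kato T., The Cauchy problem for quasi-linear symmetric hyperbolic systems, *Arch. Rational Mech. Anal.*, **58**, (1975), 181–205

[3] Lee J. M., Parker T. H., The Yamabe problem, *Bull. Amer. Math. Soc.*, **17**, (1987), 37–91

[4] Mielke A., Über maximale $L^p$-Regularität für Differentialgleichungen in Banach- und Hilbert-Räumen, *Math. Ann.*, **277**, (1987), 121–133

[5] Pacard F., Xu X., Constant mean curvature spheres in Riemannian manifolds, *Manuscripta Math.*, **128**, (2009), no. 3, 275–295

[6] Sakamoto K., Invariant manifolds in singular perturbation problems for ordinary differential equations, *Proc. Roy. Soc. Edinburgh Sect. A*, **116**, (1990), 45–78

[7] Smith G., Eternal forced mean curvature flows I: a compactness result, *Geom. Dedicata*, **176**, (2015), 11–29

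[8] Smith G., Eternal forced mean curvature flows II: Existence, *Pacific J. Math.*, **299**, (2019), no. 1, 191–235, arXiv:1508.05688

[9] Smith G., Eternal forced mean curvature flows III - Morse homology, arXiv:1601.03437

[10] Taylor M. E., *Partial differential equations III: Nonlinear equations*, Applied Mathematical Sciences, **117**, Springer, New York, (1996)

[11] Ye R., Foliation by constant mean curvature spheres, *Pacific J. Math.*, **147**, (1991), no. 2, 381–396
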